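# Jensen's hull condition is redundant up to forcing equivalence, but not literally

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every ∞-subcomplete forcing is forcing equivalent to a subcomplete one, and likewise for subproper forcing. Hence SCFA is equivalent to ∞-SCFA, and SubPFA to ∞-SubPFA. The result is sharp: in $L$ there is an ∞-subcomplete forcing of size $\aleph_2$ that is not even subproper.

## 1. Introduction

Jensen's subcomplete and subproper forcings [J] are defined by asking that a given embedding $\sigma:\bar N\prec N$ can be replaced, in a generic extension, by a similar embedding $\sigma'$ that lifts. One clause of the definition is the *hull condition*
$$\mathrm{Hull}^N(\delta\cup\operatorname{ran}\sigma')=\mathrm{Hull}^N(\delta\cup\operatorname{ran}\sigma),$$
where $\delta=\delta(\mathbb P)$ is the least size of a dense subset of the forcing. Jensen used it in his iteration theorems. Dropping it gives the *∞-subcomplete* and *∞-subproper* forcings. Fuchs and Switzer [FSw] showed that these can be iterated with Miyamoto's nice iterations. The subproper case is also due to Miyamoto.

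**Previous results.** Call two forcings *equivalent* if they have the same generic extensions. Fuchs [F1] called a forcing *essentially subcomplete* if it satisfies Jensen's definition with some $\varepsilon$ in place of $\delta$. He showed that these are exactly the forcings equivalent to a subcomplete one. Fuchs and Switzer showed that ∞-subcompleteness is invariant under equivalence [FSw, Proposition 3.4]. Thus
$$\text{subcomplete}\ \Longrightarrow\ \text{essentially subcomplete}\ \Longrightarrow\ \infty\text{-subcomplete}.$$
The hull condition has been verified for particular forcings, such as Prikry forcing [J] and diagonal Prikry forcing [M]. The following general questions remained.

1. Is each ∞-class equal to the original class up to equivalence? Are the corresponding forcing axioms equivalent? See [SS, §1.1] and, for subcompleteness, [Sw, Chapter 3].
2. Is every ∞-subcomplete forcing subcomplete [FSw, Question 3.6]?
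3. Is subcompleteness invariant under equivalence [F1, FSw]?

The recent papers [Sa, FSa] still record only the implication from ∞-SCFA to SCFA.

**New results.** Let $\mathbb A_\varepsilon$ be the poset consisting of a top element and $\varepsilon$ pairwise incompatible atoms. Clearly $\mathbb P\times\mathbb A_\varepsilon$ is equivalent to $\mathbb P$.

**Theorem A.** *If $\mathbb P$ is ∞-subcomplete, then $\mathbb P\times\mathbb A_\varepsilon$ is subcomplete for some cardinal $\varepsilon$. The same holds for subproperness, and for both notions above a cardinal $\mu$. Consequently the ∞-subcomplete forcings are exactly the essentially subcomplete ones, and*
$$\mathsf{SCFA}\iff\infty\text{-}\mathsf{SCFA},\qquad \mathsf{SubPFA}\iff\infty\text{-}\mathsf{SubPFA}.$$

**Theorem B.** *Assume $V=L$. There is a countably distributive, ∞-subcomplete forcing of size $\aleph_2$ that is not subproper, and hence not subcomplete. Consequently neither subcompleteness nor subproperness is invariant under equivalence.*

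So the answer to (1) is yes, and the answers to (2) and (3) are no in $L$. I do not know whether a counterexample to (2) exists in every model of ZFC.

**Method.** We start from the idea, due to Jensen, that drives Minden's proof [M]. One factors $\sigma$ through its liftup $N_0$, the transitive collapse of the hull. The hull condition then asks for a sufficiently cofinal embedding into $N_0$. Fullness of $\bar N$ allows the consistency of such a demand to be transferred along cofinal maps.

In [M], the required consistency comes from a genericity criterion for the particular forcing. We obtain it for an arbitrary forcing. We add to $\bar N$ a predicate describing every possible obstruction, lift the predicate to $N_0$, and apply ∞-subcompleteness to the expanded structure. An explicit rank relation replaces Barwise theory. Defeating many strategies at once by closing under all of them is an idea familiar from Foreman and Magidor's work on mutual stationarity [FM]. A precursor of our Lemma 2, which moves the supremum at one regular cardinal, is [F2, Lemma 3.5].

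## 2. Definitions

$\mathsf{ZFC}^-$ includes Collection and the well-ordering principle. A *model* is a transitive structure with finitely many predicates that satisfies $\mathsf{ZFC}^-$ in its full language. We write $L_\tau^A=\langle L_\tau[A],\in,A\rangle$, taking $A\subseteq L_\tau[A]$.

A model $\bar N$ is *full* if there is a $\gamma$ such that $\mathfrak B=L_\gamma(\bar N)$ satisfies $\mathsf{ZFC}^-$ and $\bar N$ is *regular* in $\mathfrak B$. Regularity means that every function in $\mathfrak B$ from an element of $\bar N$ into $\bar N$ has its range in $\bar N$. As usual, the predicates of $\bar N$ belong to $\mathfrak B$. It follows that $\bar N$ contains all such functions, and all subsets in $\mathfrak B$ of its elements.

A *$\theta$-setup* for $\mathbb P\in H_\theta$ is an embedding $\sigma:\bar N\prec N$ such that:

- $N=L_\tau^A$ is a model, $\theta<\tau$, and $H_\theta\subseteq N$;
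- $\bar N$ is countable and full;
- $\mathbb P,\theta\in\operatorname{ran}\sigma$.

Bars denote preimages under $\sigma$. As in [FSw, FSa, Sa], $\tau$ is an arbitrary ordinal. Theorem A uses this convention. Theorem B also holds if $\tau$ is required to be a regular cardinal.

$\mathbb P$ is *∞-subcomplete* if every sufficiently large $\theta$ *verifies* this, in the following sense. For every $\theta$-setup, every $\bar s\in\bar N$ and every $\bar{\mathbb P}$-generic $\bar G$ over $\bar N$, some $p\in\mathbb P$ forces that there is $\sigma':\bar N\prec N$ such that

(a) $\sigma'$ agrees with $\sigma$ on $\bar s,\bar\theta,\bar{\mathbb P}$;

(b) $\sigma'[\bar G]\subseteq G$.

For *∞-subproper*, one is given $q\in\mathbb P\cap\operatorname{ran}\sigma$ instead of $\bar G$. One requires $p\le q$ and replaces (b) by

(b′) $(\sigma')^{-1}[G]$ is $\bar{\mathbb P}$-generic over $\bar N$.

The versions *above $\mu$* assume $\mu\in\operatorname{ran}\sigma$ and require that $\sigma'$ agree with $\sigma$ on $\bar\mu+1$. *Subcomplete* and *subproper* add the following condition, with $\varepsilon=\delta(\mathbb P)$:
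$$\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma')=\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma).\tag{$H_\varepsilon$}$$
The axioms in Theorem A are the forcing axioms for these classes, for $\aleph_1$ dense sets.

An embedding $\sigma:\bar N\prec N$ is *cofinal* if $N=\bigcup_{u\in\bar N}\sigma(u)$. For any $\sigma$, this union is a transitive elementary substructure of $N$, by Collection and the Tarski–Vaught test.

If $N=L_\tau^A$ and $\varepsilon\in\operatorname{ran}\sigma$ is an infinite cardinal, then definable Skolem functions and Replacement give
$$\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma)=\{\sigma(f)(\xi): f\in\bar N,\ \operatorname{dom}f=\bar\varepsilon,\ \xi<\varepsilon\}.\tag{1}$$

## 3. Lifting predicates

Let $\bar N$ be full, as witnessed by $\mathfrak B$. A *class* is a subset of $\bar N$ that belongs to $\mathfrak B$. Relations and functions are treated as sets of tuples, and finitely many classes can be coded by one.

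**Lemma 1.** *Let $\sigma:\bar N\prec N$ be cofinal and let $\bar B$ be a class. Define its lift by $B=\bigcup_{u\in\bar N}\sigma(\bar B\cap u)$.*

1. *$(\bar N,\bar B)$ is a full model.*
2. *$\sigma:(\bar N,\bar B)\prec(N,B)$.*
3. *If $N=L_\tau^A$ and $A^*=(\{0\}\times A)\cup(\{1\}\times B)$, then $L_\tau[A^*]=L_\tau[A]$. Thus $(N,B)$ can be regarded as the model $L_\tau^{A^*}$.*

*Proof.* (1) Separation follows from regularity. For Collection, choose witnesses by a function in $\mathfrak B$ and apply regularity. The same $\mathfrak B$ witnesses fullness.

(2) For a formula $\varphi$ with $n$ free variables and $u\in\bar N$, let
$$D_{\varphi,u}=\{\vec x\in u^n:(\bar N,\bar B)\models\varphi(\vec x)\}\in\bar N.$$
We show by induction on $\varphi$ that
$$\sigma(D_{\varphi,u})=\{\vec x\in\sigma(u)^n:(N,B)\models\varphi(\vec x)\}.$$
The atomic case holds because $B\cap\sigma(u)=\sigma(\bar B\cap u)$. Boolean combinations are immediate.

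Let $\varphi=\exists y\,\psi$. By Collection, for all $\subseteq$-sufficiently large $v\in\bar N$, the set $D_{\varphi,u}$ is the projection of $D_{\psi,v}$ intersected with $u^n$. Apply $\sigma$ and the induction hypothesis. By cofinality, any witness in $N$ lies in $\sigma(v)$ for such a $v$. This completes the induction, and elementarity follows.

(3) By (2), $(N,B)$ is a model, so it computes $L_\xi[A^*]$ for all $\xi<\tau$. Conversely, its inner model $L_\tau[A^*]$ is admissible relative to $A^*$, and $A$ is recovered from $A^*$ by $x\in A\iff\langle0,x\rangle\in A^*$. So this inner model computes $L_\xi[A]$ for all $\xi<\tau$. ∎

## 4. The absorption lemma

The next lemma changes an embedding so that its hull contains a prescribed countable set, without changing it on a prescribed small set.

**Lemma 2.** *Let $\bar N$ be countable and full, let $\sigma:\bar N\prec N$ be cofinal, and let $\bar t\in\bar N$. Let $\chi$ be regular and uncountable, and put $H=H_\chi$. Suppose that $\mathbb P,a\in H$, that $\mathbb P$ is a forcing, and that $H,\mathbb P,a\in\operatorname{ran}\sigma$.*

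*Then there is a class $\bar B$, with lift $B$, that has the following property. Suppose that*
$$p\Vdash\dot\pi:(\bar N,\bar B)\prec(N,B),$$
*that $Y\subseteq N$ is countable, and that $G\ni p$ is generic. Then in $V[G]$ there is $\pi':\bar N\prec N$ such that:*

1. *$\pi'$ agrees with $\sigma$ on $\bar t,\bar H,\bar{\mathbb P},\bar a$;*
2. *$\pi'(z)=\dot\pi^G(z)$ for every $z\in\bar a$;*
3. *every $y\in Y$ has the form $\pi'(f)(h)$, where $f\in\bar N$ is a function on $\bar H$ and $h\in H$.*

*Proof.* Enumerate $\bar N$ as $\langle x_i:i<\omega\rangle$, with $x_0=\langle\bar t,\bar H,\bar{\mathbb P},\bar a\rangle$.

**Step 1: a game.** For a finite sequence $s$ from $N$, let
$$c(s)=\big\langle\, |s|,\ \mathrm{tp}^N(s),\ \{\langle i,s_i\rangle:s_i\in a\}\,\big\rangle\in H.$$
Here $\mathrm{tp}^N(s)\subseteq\omega$ is the set of codes of formulas satisfied by $s$ in $N$. Define $\bar c$ in the same way from $\bar N$ and $\bar a$.

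The function $\bar c$ belongs to $\mathfrak B$, and its values lie in $\bar N$ by regularity. So it is a class. Its lift is $c$, because for each formula the assertion that $\bar c$ records that formula correctly transfers by Lemma 1.

Make the following definitions.

- A *position* is a triple $w=\langle Z,r,s\rangle$ with $Z\in H$, $r\in\mathbb P$, $s\in N^{<\omega}$ and $\langle r,c(s)\rangle\in Z$.
- A *challenge* to $w$ is a pair $\langle r',y\rangle$ with $r'\le r$ and $y\in N$.
- A *response* to this challenge is a position $\langle Z,r'',s'\rangle$ such that $r''\le r'$, $s'$ properly extends $s$, and $s'$ *covers* $y$. This means that some entry of $s'$ is a function on $H$ with $y$ in its range.

These notions are first-order over $(N,c)$ in the parameters $H,\mathbb P$. So they have counterparts over $(\bar N,\bar c)$.

**Step 2: ranks.** Work in $\mathfrak B$, with the game over $\bar N$. Recursively, let $W_\xi$ be the set of positions that have a challenge all of whose responses lie in $\bigcup_{\zeta<\xi}W_\zeta$. Let $\mathrm{rk}(w)$ be the least $\xi$ with $w\in W_\xi$, or $\infty$ if there is none. By Replacement in $\mathfrak B$, every challenge to a position of rank $\infty$ has a response of rank $\infty$.

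Write $v\lhd w$ if $\mathrm{rk}(v)<\mathrm{rk}(w)$ or $\mathrm{rk}(w)=\infty$. For each position $w$ choose a challenge $F(w)$, which witnesses $w\in W_{\mathrm{rk}(w)}$ if the rank is an ordinal. Then:

(R1) Every response $v$ to the challenge $F(w)$ satisfies $v\lhd w$.

(R2) If $u\lhd v\lhd w$, then every challenge to $w$ has a response $v'$ with $u\lhd v'$.

(R1) is immediate. For (R2), if $\mathrm{rk}(w)=\infty$, take a response of rank $\infty$. Otherwise $\mathrm{rk}(u)<\mathrm{rk}(v)<\mathrm{rk}(w)$. Since $w\notin W_{\mathrm{rk}(v)}$, there is a response of rank at least $\mathrm{rk}(v)$.

Let $\bar B$ code $\bar c$, $\lhd$, $F$ and $\{x_0\}$. From now on $\lhd$ and $F$ denote the lifts to $N$. By Lemma 1 they satisfy (R1) and (R2) for the game over $N$.

In $V$, call a position $w$ *safe* if there is an infinite sequence $w\rhd w_1\rhd w_2\rhd\cdots$. Applying (R2) with $u=w_2$ and $v=w_1$ gives:
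$$\text{Every challenge to a safe position has a safe response.}\tag{2}$$

**Step 3: the initial position is safe.** Let $p,\dot\pi$ be as in the statement. Since $\bar B$ codes $\{x_0\}$, $p$ forces $\dot\pi(x_0)=\sigma(x_0)$. Put
$$Z=\big\{\langle r,d\rangle: r\le p\text{ and, for some }n,\ r\Vdash \check d=\check c(\langle\dot\pi(x_i):i<n\rangle)\big\}.$$
For each $r$ and $n$ there is at most one such $d$. So $Z$ is a subset of $H$ of size less than $\chi$, and therefore $Z\in H$.

Call $\langle Z,r,s\rangle$ *actual* if $r\le p$ and $r$ forces $s=\langle\dot\pi(x_i):i<|s|\rangle$. Every actual triple is a position. We claim that if $w=\langle Z,r,s\rangle$ is actual, then $F(w)=\langle r',y\rangle$ has an actual response.

Define a function $g_s$ on $H$ as follows. If $\langle Z',q,s\rangle$ is a position, let $g_s(\langle Z',q\rangle)$ be the second coordinate of $F(\langle Z',q,s\rangle)$. Let all other values be $\emptyset$. By Replacement, $g_s\in N$. It is definable in $(N,B)$ from $s$ and $\sigma(x_0)$, with no reference to our particular $Z$. Also $y=g_s(\langle Z,r\rangle)$.

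The same definition over $(\bar N,\bar B)$, applied to $\langle x_i:i<|s|\rangle$, yields some $x_m$. By elementarity, $r\Vdash\dot\pi(x_m)=g_s$. Choose $r''\le r'$ deciding $\dot\pi(x_i)$ for all $i\le\max(m,|s|)$, and let $s'$ list the values. Then $\langle Z,r'',s'\rangle$ is an actual response. This proves the claim.

By the claim and (R1), every actual position is safe. In particular $\langle Z,p,\langle\sigma(x_0)\rangle\rangle$ is safe.

**Step 4: building $\pi'$.** We may assume $Y=\{y_k:k<\omega\}$. In $V[G]$, starting from the position just found, construct safe positions $\langle Z,r_k,s_k\rangle$ with $r_k\in G$.

Given the $k$-th position, consider the conditions $r''$ for which there is a safe position $\langle Z,r'',s'\rangle$ such that $s'$ properly extends $s_k$ and covers $y_k$. They form a set in $V$, which is dense below $r_k$ by (2). Choose $r_{k+1}\in G$ in this set, with witness $s_{k+1}$.

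Let $\pi'(x_i)$ be the $i$-th entry of $\bigcup_k s_k$. Since $r_k\in G$ and $\langle r_k,c(s_k)\rangle\in Z$,
$$c(s_k)=c(\langle\dot\pi^G(x_i):i<|s_k|\rangle)\quad\text{for all }k.$$
Equality of the types shows that $\pi'$ is well defined and elementary. Equality of the last coordinates gives clause 2. Clause 1 holds because $\pi'(x_0)=\sigma(x_0)$. Clause 3 holds because $s_{k+1}$ covers $y_k$. ∎

By Lemma 1, $\sigma$ itself is elementary for the expansion by $\bar B$. Taking trivial forcing, $a=\emptyset$ and $\chi=\omega_1$ therefore gives the following.

**Corollary 3.** *Assume CH. Let $\bar N$ be countable and full, and let $\sigma:\bar N\prec N$ be cofinal, with $H_{\omega_2}\subseteq N$. Let $\bar t\in\bar N$, and let $Y\subseteq N$ be countable. Then there is $\sigma':\bar N\prec N$ with $\sigma'(\bar t)=\sigma(\bar t)$ such that every $y\in Y$ has the form $\sigma'(g)(\xi)$, where $g\in\bar N$ is a function on $\omega_1^{\bar N}$ and $\xi<\omega_1$.*

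CH is used only to replace $H_{\omega_1}$ by $\omega_1$, through a bijection in $\operatorname{ran}\sigma'$.

## 5. Proof of Theorem A

Let $\mathbb P$ be ∞-subcomplete above $\mu$, with $\mu=0$ for the plain version. Choose a strong limit cardinal $\lambda>\mu$ such that $\mathbb P\in H_\lambda$ and $\chi=\lambda^+$ verifies the hypothesis. Put $H=H_\chi$ and $\varepsilon=2^\lambda=|H|$.

**Claim.** *Let $\theta>\varepsilon$, and let $\sigma:\bar N\prec N$ be a $\theta$-setup with $\varepsilon,\mu\in\operatorname{ran}\sigma$. For every $\bar s$ and $\bar G$, some condition forces that there is $\sigma'$ that satisfies (a), (b) and $(H_\varepsilon)$, and agrees with $\sigma$ on $\bar\mu+1$.*

*Proof.* In $N$, $\lambda$ is the least cardinal whose power set has size at least $\varepsilon$. Hence $\chi,H\in\operatorname{ran}\sigma$. Let
$$k:N_0\cong C=\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma)$$
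be the inverse of the transitive collapse, and let $\sigma_0=k^{-1}\circ\sigma$.

The hull $C$ contains a bijection from $\varepsilon$ onto $H$. So $k$ fixes $H\cup\{H\}\cup(\varepsilon+1)$ pointwise. The model $N_0$ has the form $L_{\tau_0}^{A_0}$, with $\chi<\tau_0$ and $H\subseteq N_0$. By (1), $\sigma_0$ is cofinal and
$$N_0=\mathrm{Hull}^{N_0}(\varepsilon\cup\operatorname{ran}\sigma_0).\tag{3}$$

Apply Lemma 2 to $\sigma_0$, with $\bar t=\langle\bar s,\bar\theta,\bar\varepsilon,\bar\mu\rangle$ and with $a$ the union of $\mu$ and the underlying set of $\mathbb P$. Let $\bar B,B$ be the resulting predicates. By Lemma 1,
$$\sigma_0:(\bar N,\bar B)\prec(N_0,B)$$
is a $\chi$-setup for $\mathbb P$. The expansion has the same universe as $\bar N$, so $\bar G$ is still generic.

Since $\chi$ verifies the hypothesis, there are $p$ and $\dot\pi$ such that $p$ forces
$$\dot\pi:(\bar N,\bar B)\prec(N_0,B),\qquad\dot\pi[\bar G]\subseteq \dot G,\qquad\dot\pi\restriction\bar\mu=\sigma_0\restriction\bar\mu.$$
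Let $G\ni p$ be generic. Take $\pi'$ from Lemma 2 with $Y=\operatorname{ran}\sigma_0$, and put $\sigma'=k\circ\pi'$.

Clause 1 of the lemma gives (a) and $\sigma'(\bar\mu)=\mu$. Clause 2, together with $k\restriction H=\mathrm{id}$, gives (b) and the agreement below $\bar\mu$.

Finally, $\mathrm{Hull}^{N_0}(\varepsilon\cup\operatorname{ran}\pi')$ includes $H$, because $H,\varepsilon\in\operatorname{ran}\pi'$. By clause 3 it includes $\operatorname{ran}\sigma_0$. By (3) it is all of $N_0$. Applying $k$ gives $(H_\varepsilon)$. ∎

For ∞-subproperness the proof is the same, with $p\le q$. Indeed (b′) depends only on the restriction of the embedding to $\bar{\mathbb P}$, and clause 2 preserves this restriction.

Now let $\mathbb Q=\mathbb P\times\mathbb A_\varepsilon$. It has size $\varepsilon$ and an antichain of size $\varepsilon$, so $\delta(\mathbb Q)=\varepsilon$. Any setup for $\mathbb Q$ has $\mathbb P$ and $\varepsilon$ in its range. A $\bar{\mathbb Q}$-generic filter over $\bar N$ is given by a $\bar{\mathbb P}$-generic filter $\bar G$ and an atom $\bar\xi$.

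Add $\bar\xi$ and $\bar{\mathbb Q}$ to the parameter $\bar s$, and take $p$ from the Claim. Then $\langle p,\sigma(\bar\xi)\rangle$ witnesses subcompleteness of $\mathbb Q$. In the subproper case, first extend the given condition, within $\operatorname{ran}\sigma$, so that its second coordinate is an atom.

Conversely, a forcing equivalent to a subcomplete one is ∞-subcomplete by [FSw, Proposition 3.4]. This gives the equality of classes.

For the forcing axioms, let $D_i\subseteq\mathbb P$ be dense for $i<\omega_1$. A filter on $\mathbb Q$ meeting every $D_i\times\mathbb A_\varepsilon$ projects to a filter on $\mathbb P$ meeting every $D_i$. So each original axiom implies its ∞-version. The reverse implications are trivial. ∎

## 6. Proof of Theorem B

Assume $V=L$. We build a forcing for which any embedding that lifts has a strictly lower embedding inside its hull. A lowest embedding then refutes the hull condition.

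### 6.1 Liftups and covering

Let $x\prec H_{\omega_2}$ be countable, let $e:\bar x\to x$ be the inverse of its collapse, and let $\alpha=x\cap\omega_1$. Suppose $K$ is a model with $H_{\omega_2}^K=\bar x$.

The *liftup* $K_x$ consists of the equivalence classes $[f,\xi]$, where $f\in K$ is a function on $\alpha$ and $\xi<\omega_1$. Its equality and relations are defined by the atomic cases of
$$K_x\models\varphi([f_1,\xi_1],\dots,[f_n,\xi_n])\iff\vec\xi\in e\big(\{\vec\imath\in\alpha^n:K\models\varphi(f_1(i_1),\dots,f_n(i_n))\}\big).\tag{4}$$
By Collection and choice in $K$, Łoś's theorem gives (4) for all formulas. The liftup may be ill-founded. If $\pi:K\prec K'$ extends $e$, then (4) shows that $[f,\xi]\mapsto\pi(f)(\xi)$ is an elementary embedding of $K_x$ into $K'$.

We also use the main step in the proof of Jensen's covering lemma ([DJ]; see also [Sch, Chapter 11]).

> **Extension of embeddings.** Let $\pi:J_{\bar\eta}\to J_\eta$ be cofinal, where $\eta$ is an uncountable cardinal of $L$. Suppose $\pi$ is a restriction of the uncollapsing map of a sufficiently elementary submodel closed under $\omega$-sequences. Suppose $(\zeta,n)$ is lexicographically least with $\zeta\ge\bar\eta$ and $\rho=\rho_{n+1}(J_\zeta)<\bar\eta$. Then the fine-structural liftup of $J_\zeta$ along $\pi$ is a level $J_{\zeta'}$. Moreover, $\operatorname{ran}\pi$ is contained in the $\Sigma_{n+1}$ Skolem hull in $J_{\zeta'}$ of $\pi(\rho)$ and a finite parameter.

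Its proof is an ultrapower construction on the given sets and does not use Power Set.

**Lemma 4.** *Let $\bar N=L_{\bar\tau}^{\bar A}$ be full, as witnessed by $\mathfrak B$. Suppose $\mathfrak B$ satisfies "$\omega_3$ exists and $H_{\omega_3}=L_{\omega_3}$". Then $\mathfrak B$ satisfies "every function from $\omega_1$ to the ordinals is constructible".*

*Proof.* Work in $\mathfrak B$. It suffices to cover each set of ordinals of size at most $\omega_2$ by a constructible set of size at most $\omega_2$. The function is then the composite of the increasing enumeration of a constructible set with an element of $H_{\omega_3}$.

Suppose $z$ is a counterexample with $\eta=\sup z$ least. By minimality, $z$ is not covered by any constructible set of $L$-cardinality less than $\eta$. In particular $\eta$ is a cardinal of $L$. Also $\eta>\omega_3$.

There is a definable global well-order, and $[\omega_2]^\omega$ is a set of size $\omega_2$. So for any fixed $m$ there is a $\Sigma_m$-elementary submodel of size $\omega_2$ that is closed under $\omega$-sequences and includes $z\cup(\omega_2+1)\cup\{\eta\}$. For large $m$, it gives a cofinal map $\pi:J_{\bar\eta}\to J_\eta$ as above, with $\omega_2<\bar\eta<\omega_3$.

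Since $H_{\omega_3}\subseteq L$, the ordinal $\bar\eta$ is not a cardinal of $L$. So the pair $(\zeta,n)$ exists. Extension of embeddings covers $z$ by a constructible set of $L$-cardinality less than $\eta$, a contradiction. ∎

### 6.2 The forcing

Call $\alpha<\omega_1$ *special* if there is a $\gamma$ such that:

- $L_\gamma$ is a pointwise definable model of $\mathsf{ZFC}^-$, and $\alpha=\omega_1^{L_\gamma}$;
- $L_\gamma$ has a largest cardinal $\kappa$, which is regular and greater than $\omega_3$ in $L_\gamma$.

Any model of height greater than $\gamma$ sees that $L_\gamma$ is countable. So $\gamma=\gamma_\alpha$ is unique, and
$$\text{every model in which }\alpha\text{ is uncountable has height at most }\gamma_\alpha.\tag{5}$$
Put $\kappa_\alpha=\kappa$ and $M^\alpha=L_\kappa$. The model $M^\alpha$ is full, as witnessed by $L_\gamma$.

Let $x\prec H_{\omega_2}$ be countable, with $\alpha=x\cap\omega_1$. Call $x$ *thin* if $\alpha$ is special and, for $M=M^\alpha$, all of the following hold:

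- the collapse of $x$ is $H_{\omega_2}^M$;
- $M_x$ is well-founded;
- no elementary $\pi:M\to M_x$ has $\pi[\omega_3^M]$ bounded in $\omega_3^{M_x}$.

Let $S$ be the set of countable $x\prec H_{\omega_2}$ that are not thin. Let $\mathbb P$ consist of the continuous $\in$-chains through $S$ of countable successor length, together with the empty chain, ordered by end-extension. Both $S$ and $\mathbb P$ are definable without parameters in $H_{\omega_3}$.

### 6.3 $\mathbb P$ is ∞-subcomplete

**Lemma 5.** *Let $\theta\ge\omega_4$, let $\sigma:\bar N\prec N$ be a $\theta$-setup, and let $\bar s\in\bar N$. Then there is $\sigma':\bar N\prec N$ in $V$ with $\sigma'(\bar s)=\sigma(\bar s)$ and $\operatorname{ran}\sigma'\cap H_{\omega_2}\in S$.*

*Proof.* Replacing $N$ by $\bigcup_{u\in\bar N}\sigma(u)$, we may assume that $\sigma$ is cofinal. Let $\alpha=\omega_1^{\bar N}$. We may assume that $\alpha$ is special and that $H_{\omega_2}^{\bar N}=H_{\omega_2}^M$ for $M=M^\alpha$, since otherwise $\sigma'=\sigma$ works.

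Let $\mathfrak B$ be the least witness to the fullness of $\bar N$, and let $\beta$ be its height. By minimality and condensation, every set in $\mathfrak B$ has size at most $|\bar N|$ there. By regularity, $\mathfrak B$ and $\bar N$ have the same $H_{\omega_3}$, so Lemma 4 applies:
$$\text{every ordinal-valued function on }\alpha\text{ in }\mathfrak B\text{ belongs to }L_\beta.\tag{6}$$
By (5), $\beta\le\gamma_\alpha$.

**Case 1: $\beta\le\kappa_\alpha$.** Among the embeddings $\sigma':\bar N\prec N$ with $\sigma'(\bar s)=\sigma(\bar s)$, choose one with $\rho=\sup\sigma'[\omega_2^{\bar N}]$ least. Let $x=\operatorname{ran}\sigma'\cap H_{\omega_2}$. We show that $M_x$ is ill-founded.

Suppose first that $\mathfrak B_x$ is well-founded. Identify it with its transitive collapse, and let $i:\mathfrak B\prec\mathfrak B_x$ be the canonical map. By regularity, the elements of $i(\bar N)$ are represented by functions in $\bar N$. So
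$$k([f,\xi])=\sigma'(f)(\xi)$$
defines $k:i(\bar N)\prec N$, with $k\circ i=\sigma'$ on $\bar N$. The range of $k$ includes $\omega_1$, and hence $H_{\omega_1}$ by CH. Therefore $H_{\omega_1}\subseteq\mathfrak B_x$. In particular $\bar N$ is a countable structure in $\mathfrak B_x$.

In $\mathfrak B_x$, form the tree of finite attempts to build an elementary embedding $\bar N\to i(\bar N)$ that sends $\bar s$ to $i(\bar s)$. It has a branch in $V$, given by $i\restriction\bar N$. By absoluteness of well-foundedness, there is such an embedding $\pi\in\mathfrak B_x$.

The set $\pi[\omega_2^{\bar N}]$ is countable in $\mathfrak B_x$, so it is bounded by some $\eta<i(\omega_2^{\bar N})$. Write $\eta=[f,\xi]$ with $f:\alpha\to\omega_2^{\bar N}$. Then $k(\eta)\le\sigma'(\sup\operatorname{ran}f)<\rho$. So $k\circ\pi$ contradicts the minimality of $\rho$.

Thus $\mathfrak B_x$ is ill-founded, and so are its ordinals. By (6), a descending sequence of them is represented by functions in $L_\beta\subseteq M$. By (4), the same representatives form a descending sequence in $M_x$. Hence $x$ is not thin.

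**Case 2: $\kappa_\alpha<\beta\le\gamma_\alpha$.** Now $M\in\mathfrak B$, and
$$\omega_3^M=\omega_3^{L_\beta}=\omega_3^{\mathfrak B}=\omega_3^{\bar N}.$$
By (6) and the regularity of $\kappa_\alpha$ in $L_{\gamma_\alpha}$,
$$\text{every function }\alpha\to M\text{ in }\mathfrak B\text{ belongs to }M.\tag{7}$$

In $\mathfrak B$ choose an isomorphism $j:M\cong(\bar D,\bar E)$ with $\bar D\subseteq\bar N$. Let $D,E$ be the lifts of the classes $\bar D,\bar E$. By Lemma 1, $\sigma\circ j:M\prec(D,E)$. The structure $(D,E)$ need not be well-founded.

By regularity, $h=j\restriction\omega_3^M$ belongs to $\bar N$. By elementarity, $\sigma(h)$ is an order isomorphism from the true $\omega_3$ onto the ordinals of $(D,E)$ below its $\omega_3$. So the image of $\omega_3^M$ under $\sigma\circ j$ is bounded there by
$$b=\sigma(h)\big(\sup\sigma[\omega_3^{\bar N}]\big).$$

Apply Corollary 3 to $\sigma:(\bar N,\bar D,\bar E)\prec(N,D,E)$, with $\bar t=\bar s$ and $Y=\sigma[\bar D]\cup\{b\}$. Let $\sigma'$ be the resulting embedding, and let $x=\operatorname{ran}\sigma'\cap H_{\omega_2}$. By (4),
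$$k([f,\xi])=\sigma'(j\circ f)(\xi)$$
defines an elementary embedding $k:M_x\to(D,E)$. Here $j\circ f\in\bar N$ by regularity.

Every $y\in Y$ has the form $\sigma'(g)(\xi)$, with $g\in\bar N$ a function on $\alpha$. As $y\in D$, we may take $g$ to have all its values in $\bar D$. Then $j^{-1}\circ g\in M$ by (7), so $y\in\operatorname{ran}k$.

It follows that $k^{-1}\circ\sigma\circ j:M\to M_x$ is elementary, and that it maps $\omega_3^M$ below $k^{-1}(b)<\omega_3^{M_x}$. Hence $x$ is not thin. ∎

Lemma 5 implies that $S$ is stationary. Given a club $C\subseteq[H_{\omega_2}]^\omega$, a countable elementary submodel of $L_{\theta^{++}}$ containing $C$ yields a setup into $L_{\theta^+}$ with $C$ in its range. Apply the lemma with $\sigma(\bar s)=C$. Then $\operatorname{ran}\sigma'\cap H_{\omega_2}\in C\cap S$.

In particular $|\mathbb P|=\aleph_2$. For stationary $S$, the forcing $\mathbb P$ is countably distributive, and its generic chain has length $\omega_1$ and union $H_{\omega_2}$ [F2, Fact 2.9].

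Now take any $\theta$-setup with $\theta\ge\omega_4$, any $\bar s$, and any generic $\bar G$ over $\bar N$. Apply Lemma 5 to the parameter $\langle\bar s,\bar\theta,\bar{\mathbb P}\rangle$. By genericity, $\bigcup\sigma'[\bar G]$ is a continuous chain through $S$ of length $\omega_1^{\bar N}$. Its union is $x=\operatorname{ran}\sigma'\cap H_{\omega_2}\in S$. Adding $x$ on top gives a condition below every element of $\sigma'[\bar G]$. So $\mathbb P$ is ∞-subcomplete.

### 6.4 $\mathbb P$ is not subproper

Fix any cardinal $\theta\ge\omega_4$, and let $N=L_{\theta^+}$. The set of elements definable in $L_{\theta^{++}}$ collapses to a pointwise definable $L_\gamma$. Then $\alpha=\omega_1^{L_\gamma}$ is special, and $M=M^\alpha$ embeds elementarily into $N$.

Among all $\sigma:M\prec N$, choose one with
$$\nu=\sup\sigma[\omega_3^M]$$
least. Since $M$ is full and $\theta,\mathbb P$ are definable in $N$, this $\sigma$ is a $\theta$-setup.

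Suppose $G$ is $\mathbb P$-generic and $\sigma':M\prec N$ in $V[G]$ satisfies (b′). By distributivity, $\sigma'\in V$. Let $x=\operatorname{ran}\sigma'\cap H_{\omega_2}$. By (b′), $x$ is the union of the first $\alpha$ members of the generic chain. By continuity, $x\in S$.

The collapse of $x$ is $H_{\omega_2}^M$. The map $k([f,\xi])=\sigma'(f)(\xi)$ embeds $M_x$ elementarily into $N$, so $M_x$ is well-founded. Since $x$ is not thin, there is $\pi:M\prec M_x$ with $\pi[\omega_3^M]$ bounded by some $[f,\xi]$, where $f:\alpha\to\omega_3^M$ is in $M$. The minimality of $\nu$, applied to $k\circ\pi$, gives
$$\nu\le\sup(k\circ\pi)[\omega_3^M]\le\sigma'(\sup\operatorname{ran}f)<\omega_3.$$
So $\operatorname{ran}\sigma'$ contains an ordinal in $[\nu,\omega_3)$.

On the other hand, (1) and the regularity of $\omega_3$ show that
$$\mathrm{Hull}^N(\omega_2\cup\operatorname{ran}\sigma)\cap\omega_3\subseteq\nu.$$
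Since $\delta(\mathbb P)\le\omega_2$, the hull condition fails for $\sigma'$. Thus no $\theta\ge\omega_4$ verifies the subproperness of $\mathbb P$.

Finally, by Theorem A the equivalent forcing $\mathbb P\times\mathbb A_\varepsilon$ is subcomplete, and hence subproper, for some $\varepsilon$. So neither property is invariant under equivalence. This proves Theorem B. ∎

## References

- [DJ] K. Devlin and R. Jensen, *Marginalia to a theorem of Silver*, Lecture Notes in Math. 499, Springer, 1975.
- [FM] M. Foreman and M. Magidor, *Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$*, Acta Math. 186 (2001).
- [F1] G. Fuchs, *Closure properties of parametric subcompleteness*, Arch. Math. Logic 57 (2018).
- [F2] G. Fuchs, *Canonical fragments of the strong reflection principle*, arXiv:2009.06065.
- [FSa] G. Fuchs and H. Sakai, *Fragments of SRP, the nonstationary ideal, and diagonal reflection*, arXiv:2610.17547.
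- [FSw] G. Fuchs and C. B. Switzer, *Iteration theorems for subversions of forcing classes*, arXiv:2006.13376.
- [J] R. Jensen, *Subcomplete forcing and $\mathcal L$-forcing*, in: E-Recursion, Forcing and C\*-Algebras, World Scientific, 2014.
- [M] K. Minden, *The subcompleteness of diagonal Prikry forcing*, arXiv:1807.08782.
- [Sa] H. Sakai, *An extension of Subcomplete Forcing Axiom which implies $\diamondsuit^+$*, arXiv:2609.16881.
- [SS] H. Sakai and C. B. Switzer, *Separating subversion forcing axioms*, arXiv:2308.16276.
- [Sch] R. Schindler, *Set Theory: Exploring Independence and Truth*, Springer, 2014.
- [Sw] C. B. Switzer, *Alternative Cichoń diagrams and forcing axioms compatible with CH*, arXiv:2008.04900.
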